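\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Qbar}{\overline{\bf Q}}
\newcommand{\Zbar}{\overline{\bf Z}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Congruences modulo large primes connect \\ all newforms of a given squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $N$ be squarefree and let $\cP$ be any set of
primes of density greater than $1/2$. We show that any two newforms of level
$N$, of any weights, are joined by a chain of newforms of the same level in
which neighbours are congruent, up to a Tate twist, modulo a prime above
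$\cP$. For $N>1$ the constant $1/2$ is best possible.

\section*{Connectedness theorem}

Mazur proved in [M, II.10.6] that the spectrum of the Hecke algebra of weight
2 and prime level is connected. Thus the Galois orbits of eigenforms in that
space are joined to one another by congruences. Chains of congruences have
since become a way of carrying a property, such as the existence of a
functorial lift, from one form to all the others. Dieulefait and Pacetti
[DP] join newforms of arbitrary levels by chains that pass through auxiliary
levels. Newton and Thorne [NT] join the forms of level one by moving along
the 2-adic eigencurve.

In these arguments one cannot both keep the level fixed and prescribe the
residue characteristics. We consider the problem of doing so: do the newforms
of a given level remain connected if one may use only congruences modulo
large primes? The strongest statement in this direction would be a positive
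answer to Mazur's question on Serre's conjecture mod $pq$ (see [KK]), which
asks for a single newform with prescribed reductions above two primes. We do
not answer that question. We solve the connectedness problem for every
squarefree level, with congruences taken up to twist.

Fix $\Qbar\subset\C$. Let $\cN(N)$ be the set of normalised cuspidal newforms
$f=\sum a_n(f)q^n$ on $\Gamma_0(N)$, of all even weights $k\geq 2$. Galois
conjugate forms count as different elements. If $\gp$ is a prime of $\Qbar$
above $p$, we say that $f$ and $g$ are {\it congruent up to twist} mod $\gp$
if there is an integer $j$ such that
$$a_\ell(f)\equiv \ell^ja_\ell(g) \pmod{\gp}$$
for all primes $\ell\nmid Np$.

\begin{theorem}
Let $N\geq 1$ be squarefree. Let $\cP$ be a set of primes with the following
properties:
\begin{itemize}
\item[(a)] $\sum_{p\in\cP}(\log p)/p=\infty$,
\item[(b)] for each number field $F\neq\Q$, infinitely many primes of $\cP$
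do not split completely in $F$.
\end{itemize}
Then for any $f,g\in\cN(N)$ there are $f=f_0,f_1,\dots,f_r=g$ in $\cN(N)$
such that each $f_{i}$ is congruent to $f_{i-1}$ up to twist modulo a prime
of $\Qbar$ lying above a prime of $\cP$.
\end{theorem}

\noindent{\bf Remarks:}

1. By the Chebotarev theorem, (a) and (b) hold if $\cP$ has Dirichlet density
greater than $1/2$. In particular $\cP$ may be the set of primes beyond any
given bound. They also hold for the primes congruent to a fixed primitive
root modulo $m$, so $\cP$ can have arbitrarily small density. The chain uses
no change of level and no Galois conjugation.

2. For $N>1$ density $1/2$ is not enough, so (b) cannot be dropped. Let
$\ell$ be a prime factor of $N$, and let $\cP$ consist of the primes $p>N+1$
modulo which $\ell$ is a square. For $f$ of weight $k$ write
$a_\ell(f)=w(f)\ell^{k/2-1}$ with $w(f)=\pm1$. The Frobenius eigenvalues at
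$\ell$ of the Galois representation of $f$ are $a_\ell(f)$ and
$\ell a_\ell(f)$. Suppose $f$ is congruent to the $j$th twist of $g$, of
weight $k'$, above $p\in\cP$. Then $k\equiv k'+2j$ mod $p-1$, and since
$\ell^2\not\equiv1$ mod $p$ we have $a_\ell(f)\equiv\ell^ja_\ell(g)$. Hence
$w(f)=w(g)$. On the other hand both signs occur in large weight, by formula
(\ref{trace}) below for $n=1$ and $n=\ell$.

\section*{Proof}

We may remove from $\cP$ the primes that divide $6N$. Call a subset of
$\cN(N)$ {\it closed} if it is stable under the congruences allowed in the
theorem. We have to show that a closed set $\cC$ is empty or has empty
complement. Let $\cC_k$ be the set of forms of weight $k$ in $\cC$ (empty for
odd $k$), and put
$$s_k(n)=\sum_{f\in\cC_k}a_n(f).$$
These are algebraic integers. By Deligne's bound [De] and the dimension
formula, every conjugate of $s_k(n)$ has absolute value at most
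\begin{equation}\label{deligne}
A\,(k-1)\,n^{(k+1)/2},
\end{equation}
where $A$ depends only on $N$.

In Step 1 we show that $s_k(n)$ interpolates $p$-adically in $k$ for the
primes $p$ of $\cP$. In Step 2 we use all these primes together with
(\ref{deligne}) to show that $\cC$, or its complement, has a trace formula of
its own, with finitely many terms for each $n$. Finally we assemble the
coefficients of this formula into a Jacobi form, whose transformation law
forces the set to be empty.

\subsection*{Step 1}

Define polynomials $P_k(t,n)$ by
$\sum_{k\geq2}P_k(t,n)Y^{k-2}=(1-tY+nY^2)^{-1}$. Thus $P_k$ is monic of
degree $k-2$ in $t$, and
\begin{equation}\label{P}
P_{k+2}=tP_{k+1}-nP_k,\qquad P_k(yt,y^2n)=y^{k-2}P_k(t,n).
\end{equation}
If $\alpha+\beta=t$ and $\alpha\beta=n$, then
$P_k(t,n)=(\alpha^{k-1}-\beta^{k-1})/(\alpha-\beta)$, or
$(k-1)\alpha^{k-2}$ if $\alpha=\beta$.

By an {\it exponential polynomial} we mean a finite sum
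$\sum_\alpha R_\alpha(k)\alpha^{k-1}$ with distinct $\alpha\neq0$ and non-zero
polynomials $R_\alpha$. We call the $\alpha$ its {\it roots}. Such an
expression is determined by its values for large $k$. In particular, for
fixed $n\geq1$, the sequences $P_k(t,n)$ attached to distinct $t$ are
linearly independent.

For even $k\geq2$ let $E_k$ be the Eisenstein system of eigenvalues
$a_n(E_k)=\sigma_{k-1}(n)$, where $\sigma_{k-1}(n)$ is the sum of $d^{k-1}$
over the divisors $d$ of $n$ that are prime to $N$. Define multiplicities
$\nu_k$ as follows. If $N>1$, put $\nu_2=-\mu(N)$ and $\nu_k=0$ for $k>2$,
with $\mu$ the M\"obius function. If $N=1$, put $\nu_2=-1/2$, $\nu_k=1/2$ for
even $k\geq4$, and $\nu_k=0$ for odd $k$. The Eichler--Selberg trace formula
says that for all $k\geq2$ and $n\geq1$
\begin{equation}\label{trace}
\sum_{f\in\cN(N)_k}a_n(f)+\nu_k\sigma_{k-1}(n)=\sum_{t\in\Z}h(t,n)P_k(t,n).
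\end{equation}
Here the numbers $h(t,n)$ lie in $\Z[1/6]$, do not depend on $k$, and for
given $n$ vanish for almost all $t$. We need nothing more about them, but we
recall their values. For $t^2<4n$,
$$h(t,n)=-\frac{\mu(N)}{2}\sum_{O}\frac{\#{\rm Pic}(O)}{[O^\times:\{\pm1\}]}
\prod_{\ell\mid N}\Bigl(1-\Bigl\{\frac{O}{\ell}\Bigr\}\Bigr),$$
where $O$ runs through the quadratic orders containing the one of
discriminant $t^2-4n$, and the braces denote the Eichler symbol. For $t^2=4n$
we have $h(t,n)=\frac1{24}\prod_{\ell\mid N}(\ell-1)$. For $t^2>4n$ we have
$h(t,n)=0$, except that $h(t,n)=u/4$ if $N=1$ and $t^2-4n=u^2$ for a positive
integer $u$. For $N=1$ this is the form of the formula given in [Z]. For
$N>1$ it is the trace formula for a maximal order in the quaternion algebra
of discriminant $N$; see [E], and also [SZ] for the operators at primes
dividing $N$.

Fix a prime $\gp$ above $p\in\cP$, and a corresponding embedding of $\Qbar$
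in $\Qbar_p$. By a {\it system} of weight $k$ we mean an element of
$\cN(N)_k$ or $E_k$. For such a system $f$, and $m$ prime to $Np$, put
$$x_m(f)=a_{m^2}(f)/m^{k-1}\in\Zbar_p.$$
The Hecke relations give
\begin{equation}\label{hecke}
x_m(f)\,a_n(f)=\sum_{d\mid(m^2,n)}(m/d)^{1-k}\,a_{n(m/d)^2}(f).
\end{equation}
In particular $x_mx_{m'}=\sum_{d\mid(m,m')^2}x_{mm'/d}$, a relation in which
the weight does not appear. Call two systems {\it linked} mod $\gp$ if each
$x_m$ takes congruent values on them. This is an equivalence relation.

\begin{lemma}
Two newforms of squarefree levels that are linked mod $\gp$ are congruent up
to twist mod $\gp$.
\end{lemma}

\noindent{\bf Proof:} Let $\rhobar_f,\rhobar_g$ be their semisimple
representations over $\overline{\bf F}_p$. (If the levels differ we use only
integers $m$ and primes $\ell$ prime to both.) As $p\geq5$, the
representations ${\rm Ad}^0(\rhobar_f)$ and ${\rm Ad}^0(\rhobar_g)$ are
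semisimple by [S]. Their traces at ${\rm Frob}_\ell$ are $x_\ell(f)$ and
$x_\ell(g)$, so they are isomorphic. Over an algebraically closed field of
odd characteristic, isomorphic orthogonal representations are isometric.
Since $O_3=\{\pm1\}\times PGL_2$, it follows that
$\rhobar_f\cong\rhobar_g\otimes\psi$ for a character $\psi$. Inertia groups
away from $p$ act unipotently on both $\rhobar_f$ and $\rhobar_g$. So $\psi$
is unramified outside $p$, and is therefore a power of the mod $p$ cyclotomic
character. \hfill$\Box$

\vspace{3mm}

For even $k$ put $\varepsilon_\gp(k)=1$ if $E_k$ is linked mod $\gp$ to a
member of $\cC$. Put $\varepsilon_\gp(k)=0$ in all other cases. Since
$x_\ell(E_k)=\ell^{k-1}+1+\ell^{1-k}$, and the $x_m$ are polynomials in the
$x_\ell$, the number $\varepsilon_\gp(k)$ depends only on $\pm(k-1)$ modulo
$p-1$. Set
$$\lambda_k(n)=s_k(n)+\nu_k\,\varepsilon_\gp(k)\,\sigma_{k-1}(n).$$

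\begin{lemma}
For any $n$ and $K$ there are finitely many $t\in\Z_p$, and elements
$c_t\in\Zbar_p$, such that $\lambda_k(n)=\sum_tc_tP_k(t,n)$ for
$2\leq k\leq K$.
\end{lemma}

\noindent{\bf Proof:} There are finitely many systems of weight at most $K$.
Let $\cal O$ be the ring of integers of a finite extension of $\Q_p$ that
contains their eigenvalues. The $\cal O$-span of the $x_m$, viewed as
functions on this finite set, is a finite $\cal O$-algebra. It is therefore a
product of local rings, and the factors correspond to the classes of linked
systems. So there is a finite sum $e=\sum b_mx_m$, with $b_m\in{\cal O}$,
that equals 1 on the systems linked to a member of $\cC$ and 0 on the others.
By Lemma 1, on newforms $e$ is the characteristic function of $\cC$.

Thus $\lambda_k(n)$ is the left side of (\ref{trace}) with each system
weighted by $e$. Applying (\ref{hecke}), (\ref{trace}) and (\ref{P}) in turn,
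we get for $k\leq K$
$$\lambda_k(n)=\sum_mb_m\sum_{d\mid(m^2,n)}\ \sum_{t\in\Z}
\frac dm\,h\bigl(t,n(m/d)^2\bigr)\,P_k(td/m,n).$$
The numbers $d/m$ are $p$-adic units, so this has the required form.
\hfill$\Box$

\subsection*{Step 2}

The number of terms in Lemma 2 may grow with $K$, and the terms depend on
$\gp$. We now remove both dependences.

\begin{prop}
For each $n\geq1$, the sequence $s_k(n)$ agrees for large $k$ with an
exponential polynomial over $\Qbar$. Its roots $\alpha$ are algebraic
integers with $|\alpha|\leq\sqrt n$.
\end{prop}

\noindent{\bf Proof:} Put $u_j=s_{j+3}(n)$ for $j\geq0$, and
$\Delta_R=\det(u_{i+j})_{0\leq i,j<R}$. Let $Y$ act on sequences by
$(Yu)_j=u_{j+1}$, and put
$$Q_m(Y)=\prod_{i=0}^{m-1}(Y^2-iY+n).$$
Let $\gp$ lie above a prime $p\in\cP$ that does not divide $n$. We claim that
the sequence $Q_m(Y)u$ takes values in $m!\,\Zbar_p$.

On a sequence killed by $Y^2-tY+n$, the operator $Q_m(Y)$ acts as
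$m!\binom tmY^m$. So the claim holds for any $\Z_p$-valued sequence that is
killed by such a quadratic with $t\in\Z_p$. It suffices to see that on any
finite range $u$ is a $\Zbar_p$-linear combination of such sequences. For
$\lambda_k(n)$ this is Lemma 2. For $k\geq3$ the function
$\nu_k\varepsilon_\gp(k)$ has period $p-1$, so that
\begin{equation}\label{fourier}
\nu_k\varepsilon_\gp(k)=\sum_{\zeta^{p-1}=1}b_\zeta\,\zeta^{k-1}
\qquad(k\geq3),
\end{equation}
with $b_\zeta\in\Z_p$. Hence $\lambda_k(n)-s_k(n)$ is a $\Z_p$-linear
combination of the sequences $(\zeta d)^{k-1}$ with $d\mid n$. Each of these
is killed by $Y^2-tY+n$ for $t=\zeta d+n/(\zeta d)\in\Z_p$. This proves the
claim.

For $0\leq i<R$ and $m=\lfloor i/2\rfloor$, the polynomial $Y^{i-2m}Q_m(Y)$
is monic of degree $i$. So we may replace the $i$th row of the matrix
$(u_{i+j})$ by the first $R$ terms of $Y^{i-2m}Q_m(Y)u$, without changing the
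determinant. The claim holds at every prime above $p$. Therefore the
algebraic integer $\Delta_R$ is divisible by $p$ to the power
$$\sum_{i<R}{\rm ord}_p\bigl(\lfloor i/2\rfloor!\bigr)
=\frac{R^2}{4(p-1)}+O(R\log R).$$
On the other hand, by (\ref{deligne}) every conjugate of $\Delta_R$ has
absolute value at most $\exp(\frac12R^2\log n+O(R\log R))$. By (a) there is a
finite set of primes $p\in\cP$, not dividing $n$, for which
$$\sum_p\frac{\log p}{p-1}>2\log n.$$
Taking the norm to $\Q$ we conclude that $\Delta_R=0$ for all large $R$.

By Kronecker's criterion $\sum u_jX^j$ is a rational function over $\Qbar$,
which gives the first assertion. As the $u_j$ are algebraic integers, this
series converges on the open unit disc at every finite place, so the roots
are algebraic integers. By (\ref{deligne}) it converges for $|X|<n^{-1/2}$ in
$\C$, which gives the bound. \hfill$\Box$

\begin{lemma}
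Let $\gp$ lie above $p\in\cP$, and let $n$ be prime to $p$. There are
finitely many $t\in\Z_p$, and elements $c_t\in\C_p$, such that
\begin{equation}\label{finite}
\lambda_k(n)=\sum_tc_tP_k(t,n)\qquad\mbox{for all } k\geq2.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Define a linear form $M$ on $\C_p[X]$ by
$M(P_k(X,n))=\lambda_k(n)$. By Lemma 2 we have
$|M(Q)|_p\leq\sup_{t\in\Z_p}|Q(t)|_p$ for every polynomial $Q$. So $M$
extends to a continuous linear form on the continuous functions
$\Z_p\rightarrow\C_p$.

By Proposition 1 and (\ref{fourier}), $\lambda_k(n)$ is an exponential
polynomial for large $k$. For $k\geq3$ we have $XP_k=P_{k+1}+nP_{k-1}$. So if
$\Pi$ is a high enough power of $\prod_\alpha(X-\alpha-n/\alpha)$, the product
being over the roots, then $M(\Pi P_k)=0$ for large $k$.

The matrix of the recurrence (\ref{P}) lies in $GL_2(\Z_p)$ for all
$t\in\Z_p$. Hence $P_{k+j}(t,n)\equiv P_k(t,n)$ mod $p^a$ for all such $t$,
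whenever $j$ is a multiple of the order of $GL_2(\Z/p^a)$. By continuity
$M(\Pi P_k)=0$ for all $k\geq2$. Thus $M$ kills $\Pi$ times any continuous
function. A continuous function that vanishes at the zeros of $\Pi$ in $\Z_p$
is a uniform limit of such products. So $M$ is a linear combination of the
evaluations at these zeros. \hfill$\Box$

\begin{lemma}
For every $n$ and every root $\alpha$ of $s_k(n)$, the number
$\alpha+n/\alpha$ is rational.
\end{lemma}

\noindent{\bf Proof:} Let $\gp$ lie above $p\in\cP$, with $p\nmid n$. By
(\ref{fourier}) and (\ref{finite}), either $\alpha$ is a root of some
$P_k(t,n)$ with $t\in\Z_p$, or $\alpha=\zeta d$ with $\zeta^{p-1}=1$ and
$d\mid n$. In both cases $\alpha+n/\alpha\in\Z_p$. This holds for every $\gp$
above $p$, so $p$ splits completely in $\Q(\alpha+n/\alpha)$. Now apply (b).
\hfill$\Box$

\vspace{3mm}

Next we show that the Eisenstein terms are either all present or all absent.

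\begin{lemma}
There is an $\varepsilon(\cC)\in\{0,1\}$ such that
$\varepsilon_\gp(k)=\varepsilon(\cC)$ for all $\gp$ above $\cP$ and all $k$
with $\nu_k\neq0$.
\end{lemma}

\noindent{\bf Proof:} Suppose first that $N>1$, so that only $k=2$ is
concerned. Take $n=1$. For $k\geq3$ we have $\lambda_k(1)=s_k(1)$. So the
right side of (\ref{finite}) is the exponential polynomial of Proposition 1,
which does not depend on $\gp$. Its value at $k=2$ is
$s_2(1)+\nu_2\varepsilon_\gp(2)$. Hence $\varepsilon_\gp(2)$ does not depend
on $\gp$.

Now suppose that $N=1$, and take $n=2$. For large $k$ we have
$$s_k(2)+\sum_\zeta b_\zeta\bigl(\zeta^{k-1}+(2\zeta)^{k-1}\bigr)
=\sum_tc_tP_k(t,2).$$
The number $2/\zeta$ has complex absolute value $2>\sqrt2$, so it is not a
root of $s_k(2)$. The coefficient of $(2/\zeta)^{k-1}$ on the left is thus
$b_{1/\zeta}$. On the right, the coefficients of $\zeta^{k-1}$ and of
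$(2/\zeta)^{k-1}$ are negatives of each other. Moreover
$b_{1/\zeta}=b_\zeta$, because $\varepsilon_\gp(k)$ depends only on
$\pm(k-1)$. It follows that the coefficient of $\zeta^{k-1}$ in $s_k(2)$ is
$-2b_\zeta$.

If $b_\zeta\neq0$, Lemma 4 now shows that $\zeta+2/\zeta$ is rational, and so
$\zeta=\pm1$. Hence $\varepsilon_\gp(k)$ takes a single value on even
$k\geq4$, and by periodicity it takes the same value at $k=2$. This value is
$4b_1$. It is determined by the coefficient of $1^{k-1}$ in $s_k(2)$, and so
does not depend on $\gp$. \hfill$\Box$

\begin{prop}
Suppose that $\varepsilon(\cC)=0$. Then there are complex numbers $c(t,n)$
such that, for all $k\geq2$ and $n\geq1$,
\begin{equation}\label{own}
s_k(n)=\sum_{t\in\Z,\ t^2\leq4n}c(t,n)P_k(t,n).
\end{equation}
They satisfy $|c(t,n)|\leq An^{3/2}(4\sqrt n)^{4\sqrt n}$.
\end{prop}

\noindent{\bf Proof:} Given $n$, choose $p\in\cP$ not dividing $n$. We have
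$\lambda_k(n)=s_k(n)$ for all $k\geq2$. If $c_t\neq0$ in (\ref{finite}), then
both roots of $Y^2-tY+n$ are roots of $s_k(n)$. By Proposition 1 and Lemma 4,
$t$ is then a rational integer with $|t|\leq2\sqrt n$. The $c_t$ are the
unique solution of a linear system over $\Qbar$, so they are algebraic. This
gives (\ref{own}).

For the bound, define $M$ on $\C[X]$ by $M(P_k(X,n))=s_k(n)$. The
Clebsch--Gordan rule gives
\begin{equation}\label{CG}
X^a=\sum_{k-2+2j=a}\frac{(k-1)\,a!}{j!\,(k-1+j)!}\,n^jP_k(X,n),
\end{equation}
the sum being over $k\geq2$ and $j\geq0$. The coefficients are positive, and
(\ref{deligne}) says that $|s_k(n)|\leq An^{3/2}P_k(2\sqrt n,n)$. Hence
$|M(X^a)|\leq An^{3/2}(2\sqrt n)^a$. Now apply $M$ to the product of $X-t'$
over the integers $t'\neq t$ with $|t'|\leq2\sqrt n$. There are at most
$4\sqrt n$ factors, and by (\ref{own}) the result is a non-zero integer
multiple of $c(t,n)$. The bound follows. \hfill$\Box$

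\subsection*{The newforms are connected}

\begin{prop}
If $\varepsilon(\cC)=0$, then $\cC$ is empty.
\end{prop}

\noindent{\bf Proof:} Put $c(t,n)=0$ if $n\leq0$ or $t^2>4n$. By Proposition
2 the series
$$\phi(\tau,z)=\sum_{n,t}c(t,n)\,q^ne^{2\pi itz},\qquad q=e^{2\pi i\tau},$$
is holomorphic for ${\rm Im}\,\tau>0$ and $z\in\C$. Put
$F_k=\sum_{f\in\cC_k}f\in S_k(\Gamma_0(N))$ and $D=q\,d/dq$. We expand
$e^{2\pi itz}$ in powers of $z$ and use (\ref{CG}) and (\ref{own}). This
gives the identity of power series in $z$
$$\phi(\tau,z)=\sum_{k\geq2}(k-1)(2\pi iz)^{k-2}\,\widetilde F_k(\tau,z),
\qquad
\widetilde F_k(\tau,z)=\sum_{j\geq0}
\frac{D^jF_k(\tau)\,(2\pi iz)^{2j}}{j!\,(k-1+j)!}.$$
Here $\widetilde F_k$ is the Cohen--Kuznetsov series of $F_k$. For
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ it
satisfies (see [EZ, \S3])
$$\widetilde F_k\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)
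=(c\tau+d)^k\,e^{2\pi icz^2/(c\tau+d)}\,\widetilde F_k(\tau,z).$$
Taking the matrix $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$
we obtain
$$\phi\Bigl(\frac{\tau}{N\tau+1},\frac z{N\tau+1}\Bigr)
=(N\tau+1)^2\,e^{2\pi iNz^2/(N\tau+1)}\,\phi(\tau,z).$$

Because the $t$ are integers, $\phi$ has period 1 in $z$. So the left side is
unchanged when $z$ is replaced by $z+N\tau+1$. The same is then true of the
right side, which means that
$$q^{N^2}e^{4\pi iNz}\,\phi(\tau,z+N\tau)=\phi(\tau,z).$$
On Fourier coefficients this reads $c(t+2N,\,n+Nt+N^2)=c(t,n)$. In particular
$$c(\pm2N,N^2)=c(0,0)=0.$$

A newform of weight $k$ and squarefree level $N$ has $a_{N^2}(f)=N^{k-2}$. By
(\ref{P}) and (\ref{own}) we therefore have
$$s_k(N^2)=N^{k-2}s_k(1)=\sum_tc(t,1)P_k(Nt,N^2).$$
By linear independence $c(\pm2,1)=c(\pm2N,N^2)=0$. Hence
$$\#\cC_k=s_k(1)=\sum_{t=-1}^{1}c(t,1)P_k(t,1).$$
The right side is a linear combination of sequences $\zeta^k$ with
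$\zeta^{12}=1$ and $\zeta\neq1$. Its sum over any twelve consecutive values
of $k$ is zero. As $\#\cC_k\geq0$, every $\cC_k$ is empty. \hfill$\Box$

\vspace{3mm}

The complement $\cC'$ of a closed set $\cC$ is closed. We cannot have
$\varepsilon(\cC)=\varepsilon(\cC')=1$. For then a member of $\cC$ and a
member of $\cC'$ would both be linked to $E_2$ modulo the same prime, and so
would be congruent up to twist by Lemma 1. By Proposition 3 one of $\cC$ and
$\cC'$ is empty. This proves Theorem 1.

\vspace{3mm}

\noindent{\bf Remarks:}

1. The separate ingredients are classical. Koike [K] used the trace formula
to vary traces $p$-adically in the weight. Proposition 1 follows the method
of the Borel--Dwork rationality criterion [Dw], with divisibility collected
from many primes as in the study of congruence-preserving integer sequences.
The relation between the full trace formula and Jacobi forms goes back to
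[EZ] and [SZ]. Here that relation is run in the opposite direction, for a set
of newforms about which we know only that it is closed under congruences.

2. Twists are needed in Lemma 2, since it is the twist-invariant operators
$x_m$ that allow every term to be written with the same $n$. We do not know
whether Theorem 1 holds with untwisted congruences. The assumption that $N$
is squarefree cannot simply be dropped, as congruences modulo large primes
preserve the semisimplified inertial types at the primes dividing $N$. We
have not determined the connected components at other levels.

3. The chains can be taken of bounded length, however large the weights of
their ends, and they can pass from one squarefree level to another. We record
this as follows.

\begin{theorem}
Let $\cP$ satisfy (a) and (b), and let $N$ and $N'$ be squarefree. There are
a finite set $\Sigma$ of primes of $\Qbar$ above $\cP$, and an integer $r$,
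with the following property. Any two forms in $\cN(N)\cup\cN(N')$ are joined
inside this set by a chain of at most $r$ congruences up to twist, each
modulo a prime of $\Sigma$.
\end{theorem}

\noindent{\bf Proof:} Remove from $\cP$ the primes dividing $6NN'$, and fix
$\gp$ above $\cP$. The set $\cN(N)$ is closed and non-empty, so
$\varepsilon(\cN(N))=1$ by Proposition 3. The same holds for $N'$. Thus some
form of level $N$ and some form of level $N'$ are linked to $E_2$ mod $\gp$.
By Lemma 1 they are congruent up to twist. Together with Theorem 1, this
shows that $\cN(N)\cup\cN(N')$ is connected.

There are only finitely many systems of eigenvalues mod $\gp$ of a given
level, all weights taken together [J]. Choose a newform for each system that
occurs in $\cN(N)\cup\cN(N')$, and a chain between each two of the chosen
forms. Let $\Sigma$ consist of $\gp$ and the primes used in these finitely
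many chains, and let $r$ be two more than their greatest length. Every form
is congruent mod $\gp$ to a chosen one, so $\Sigma$ and $r$ have the stated
property. \hfill$\Box$

\section*{References}

\noindent [De] Deligne, P., {\it La conjecture de Weil. I}, Publ. Math.
IH\'ES 43 (1974), 273--307.

\vspace{3mm}

\noindent [DP] Dieulefait, L., Pacetti, A., {\it Connectedness of Hecke
algebras and the Rayuela conjecture: a path to functoriality and
modularity}, in Arithmetic and Geometry, London Math. Soc. Lecture Note Ser.
420 (2015).

\vspace{3mm}

\noindent [Dw] Dwork, B., {\it On the rationality of the zeta function of an
algebraic variety}, Amer. J. Math. 82 (1960), 631--648.

\vspace{3mm}

\noindent [E] Eichler, M., {\it The basis problem for modular forms and the
traces of the Hecke operators}, in Modular Functions of One Variable I,
Lecture Notes in Math. 320 (1973), 75--151.

\vspace{3mm}

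\noindent [EZ] Eichler, M., Zagier, D., {\it The Theory of Jacobi Forms},
Progress in Math. 55, Birkh\"auser (1985).

\vspace{3mm}

\noindent [J] Jochnowitz, N., {\it Congruences between systems of eigenvalues
of modular forms}, Trans. Amer. Math. Soc. 270 (1982), 269--285.

\vspace{3mm}

\noindent [KK] Khare, C., Kiming, I., {\it Mod $pq$ Galois representations
and Serre's conjecture}, J. Number Theory 98 (2003), 329--347.

\vspace{3mm}

\noindent [K] Koike, M., {\it On some $p$-adic properties of the
Eichler--Selberg trace formula}, Nagoya Math. J. 56 (1975), 45--52.

\vspace{3mm}

\noindent [M] Mazur, B., {\it Modular curves and the Eisenstein ideal}, Publ.
Math. IH\'ES 47 (1977), 33--186.

\vspace{3mm}

\noindent [NT] Newton, J., Thorne, J., {\it Symmetric power functoriality for
holomorphic modular forms}, Publ. Math. IH\'ES 134 (2021), 1--116.

\vspace{3mm}

\noindent [S] Serre, J.-P., {\it Sur la semi-simplicit\'e des produits
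tensoriels de repr\'esentations de groupes}, Invent. Math. 116 (1994),
513--530.

\vspace{3mm}

\noindent [SZ] Skoruppa, N.-P., Zagier, D., {\it Jacobi forms and a certain
space of modular forms}, Invent. Math. 94 (1988), 113--146.

\vspace{3mm}

\noindent [Z] Zagier, D., {\it Hecke operators and periods of modular forms},
Israel Math. Conf. Proc. 3 (1990), 321--336.

\end{document}
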